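\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\load}{\operatorname{load}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\R}{\mathcal{R}}

\title{Optimal Trade-Offs for\\ Length-Constrained Flow Sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flow sparsifier replaces a network by a graph on $k$ designated terminals that routes approximately the same multi-commodity demands. Classic flow sparsifiers lose a factor of $O(\log k/\log\log k)$ in congestion, however large the network is. They do not control the lengths of flow paths, and so they do not apply to problems with delays or costs.

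We determine how much length must be given up. For every constant $\epsilon>0$ and every length bound $h$, we construct in polynomial time a graph on the terminals that represents all $h$-length flows, losing a factor of $O(1/\epsilon)$ in length and $O(k^{\epsilon})$ in congestion. More generally, for every congestion loss $q$ between $\log^8 k$ and $k$, the best possible worst-case loss in length is $\Theta(\log k/\log q)$. Representing a range $\Lambda$ of length bounds at once costs a further factor of $O(\log\Lambda)$ in congestion. For constant length loss this factor is necessary, even with two terminals.
\end{abstract}

\section{Introduction}

Many flow problems live in a large graph but concern only a small set of terminals. Vertex sparsification, introduced by Moitra \cite{M09} and by Leighton and Moitra \cite{LM10}, removes the rest of the graph. Every capacitated graph $G$ with $k$ terminals has a \emph{flow sparsifier}: a graph $H$ on the terminals alone that routes every terminal demand $G$ can route, and that itself embeds into $G$ with congestion $O(\log k/\log\log k)$. Such a graph can be found in polynomial time \cite{CLLM10,EGK14,MM10}. One can then solve a problem in $H$ and carry the solution back to $G$, with a loss that depends only on $k$.

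This reduction sees only congestion. A demand that $G$ routes along short paths may come back from $H$ routed along very long ones.

\subsection{Length-Constrained Flows and Sparsifiers}

A separate line of work controls congestion and path length together. It includes hop-constrained oblivious routing \cite{GHZ21}, length-constrained expanders \cite{HRG22} and low-step flow emulators \cite{HHLRS24}. These constructions keep all $n$ vertices of the graph, and their losses are stated in terms of $n$.

We ask whether both kinds of guarantee can be had at once, and at what price. Informally, an \emph{$(h,\sigma,q)$-sparsifier} is a graph $H$ on the terminals, with capacities and lengths, that has two properties. Whatever $G$ routes along paths of length $h$, the graph $H$ routes along paths of length $\sigma h$. Conversely, $H$ embeds into $G$ with congestion $q$ and without increasing lengths. We call $\sigma$ the \emph{length slack} and $q$ the \emph{congestion slack}. Definition~\ref{def:sparsifier} is the formal version.

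Length slack $1$ and congestion slack $\binom k2$ are easy: join each pair of terminals by an edge of length $h$ whose capacity is their maximum $h$-length flow. We are not aware of an earlier construction with $k^{o(1)}$ congestion slack whose length slack is bounded by a function of $k$.

\subsection{Our Contributions}

We give such a construction and show that its trade-off is optimal.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with capacities, lengths and $k\ge2$ terminals. For every $h>0$ and every integer $s\ge1$, it has an $(h,\sigma,q)$-sparsifier with
\[
\sigma=124s\qquad\text{and}\qquad q=O\!\left(k^{2/s}\cdot s^5\log^2k\right).
\]
The routing paths in the sparsifier have at most $6s$ edges. The sparsifier can be computed deterministically in time polynomial in $s$ and the size of $G$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every power of two $k\ge2$ there is a graph with $k$ terminals all of whose $(1,\sigma,q)$-sparsifiers satisfy
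\[
\sigma\ \ge\ \frac{\log k}{\log(2q\log k)}.
\]
\end{theorem}

\begin{corollary}\label{cor:tight}
For all sufficiently large $k$ and all $q$ with $\log^8k\le q\le k$, the smallest length slack that can always be achieved with congestion slack $q$ is $\Theta(\log k/\log q)$.
\end{corollary}

We point out three features of these bounds.
\begin{enumerate}
\item \textbf{Dependence on the Terminals Only:} Neither slack depends on the size of $G$, on $h$, or on the ratios between capacities or lengths.
\item \textbf{Optimal Length Slack:} Congestion slack $k^{\epsilon}$ goes with length slack $\Theta(1/\epsilon)$, and congestion slack $\log^8k$ goes with length slack $\Theta(\log k/\log\log k)$.
\item \textbf{Optimal Number of Steps:} The proof of Theorem~\ref{thm:lower} bounds the number of edges on a routing path from below. So the bound of $6s$ edges is also optimal up to a constant factor in this range.
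\end{enumerate}
We do not determine the trade-off for $q<\log^8k$. The best congestion slack is unknown even without lengths, where the lower bound is $\Omega(\sqrt{\log k/\log\log k})$ \cite{MM10}.

As in the classic setting, we work with the dual problem. Someone puts a \emph{weight} $w_e$ on each edge $e$, to be read as the price of a unit of its capacity $u_e$. We must buy terminal-to-terminal walks that together route all $h$-length flows, and we may spend about $q\sum_eu_ew_e$. Two difficulties arise.
\begin{quote}
\centering\textbf{Challenge 1:} \textit{Which walks should an edge pay for, given that it does not know which flow paths will use it?}
\end{quote}
\begin{quote}
\centering\textbf{Challenge 2:} \textit{How can a path that crosses arbitrarily many weight scales be simulated in $O(s)$ steps?}
\end{quote}

\subsubsection{Overcoming Challenge 1: Buying Links by Rank}

\paragraph{The Classic Approach.} Without lengths, the weights define a metric. Rounding the $0$-extension relaxation \cite{CKR04,FHRT03} gives a random map from vertices to terminals with small expected stretch. Each edge pays for a walk between the images of its endpoints.

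\paragraph{Issues in the Length-Constrained Setting.} The least weight of a walk of bounded length violates the triangle inequality. Moreover, the image of a path may change terminals very often. Each change can be cheap in weight and still add length $h$.

\paragraph{Result.} For every choice of weights we define a \emph{link graph} on the terminals whose total price is $O(k^{2/s}s^5\log^2k)\cdot\sum_eu_ew_e$ (Lemma~\ref{lem:price}).

\paragraph{Techniques.} We do not assign vertices to terminals. For each of $O(s^2)$ length bounds, each vertex ranks the terminals by the weight needed to reach them. An edge buys a little capacity between every pair of terminals, in inverse proportion to their ranks at its two endpoints. The price is then a product of two harmonic sums. In return, the edge helps to move flow between any two sets that fill a $k^{-1/s}$ fraction of a ball around each endpoint. Harmonic charging by rank is familiar from least-element lists \cite{C97} and from the analyses in \cite{CKR04,FRT04}.

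\subsubsection{Overcoming Challenge 2: Dispersing Flow and Skipping Scales}

\paragraph{The Classic Approach.} Ball growing \cite{A85} says that among $s+1$ nested nonempty sets of terminals, two consecutive ones differ in size by a factor of at most $k^{1/s}$. This lets nearby vertices agree on a set of terminals.

\paragraph{Issues in the Length-Constrained Setting.} A piece of a path can only afford walks of about its own weight. We therefore cut the path into blocks along which the accumulated weight doubles. The number of blocks is not bounded by any function of $k$. Even with only $s$ blocks, growing a ball of radius $sh$ for each of them would give length slack $s^2$.

\paragraph{Result.} In the link graph, every $h$-length path is simulated by walks with at most $6s$ edges and length $O(sh)$ (Theorem~\ref{thm:routing}).

\paragraph{Techniques.} At all times the flow is spread uniformly over a set of terminals. We track one nested family of balls along the path. While these balls grow by a factor of at most $k^{1/s}$, the flow can stay where it is, however many blocks go by. Hence there are at most $s$ phases. When two consecutive blocks must agree on a set, we grow the ball in increments proportional to their own length. Block lengths sum to at most $h$, so all of this growth costs only $O(sh)$.

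\section{Applications}\label{sec:applications}

\paragraph{Application 1: All Length Bounds at Once.} Scale lengths so that distinct terminals are at distance at least $1$, assuming none are at distance $0$. Let $\Lambda\ge2$.

\begin{corollary}\label{cor:scales}
There is a graph $H$ on the terminals that embeds into $G$ with congestion $q=O(k^{2/s}s^5\log^2k\log\Lambda)$ and has the following property. Every feasible $\Lambda$-length flow between terminals in $G$ can be rerouted feasibly in $H$, with each flow path replaced by paths at most $248s$ times as long.
\end{corollary}
\begin{proof}
Take the union of the sparsifiers of Theorem~\ref{thm:main} for $h=1,2,4,\dots,2^{\lceil\log\Lambda\rceil}$. Send each flow path to the sparsifier for the least such $h$ that is at least its length.
\end{proof}

For constant length slack, the factor $\log\Lambda$ cannot be avoided.

\begin{theorem}\label{thm:scales}
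Let $\sigma\ge1$, let $L\ge1$ be an integer and put $\Lambda=(4\sigma)^L$. There is a graph with two terminals such that any $H$ that is an $(h,\sigma,q)$-sparsifier for all $h\in[1,\Lambda]$ has $q\ge\frac23(L+1)$.
\end{theorem}

\paragraph{Application 2: Minimum-Cost Multi-Commodity Flow.} Read lengths as costs, and let $\Lambda$ bound the cost of every simple path. Suppose a terminal demand has a feasible routing of cost $C$ in $G$. Then it has a feasible routing of cost at most $248sC$ in the graph of Corollary~\ref{cor:scales}. Conversely, a feasible routing in that graph gives a routing in $G$ with no greater cost and congestion at most $q$. Thus one graph on $k$ vertices answers all minimum-cost flow queries between terminals, up to these two factors.

\section{Additional Related Work}

\subsection{Low-Step Emulators}
The closest earlier objects are the low-step multi-commodity flow emulators of Haeupler, Hershkowitz, Li, Roeyskoe and Saranurak \cite{HHLRS24}. For constant $\epsilon$ they represent all flows by paths with a constant number of edges, with constant length slack and congestion slack $n^{\epsilon}$. They are built from hierarchies of length-constrained expanders. Making every vertex a terminal in Corollary~\ref{cor:scales} gives an emulator whose number of steps and length slack are both linear in $1/\epsilon$. The emulators of \cite{HHLRS24} are also sparse and computable in close-to-linear time. We claim neither property.

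\subsection{Tree Embeddings and Steiner Vertices}
Hop-constrained oblivious routing \cite{GHZ21} combines R\"acke's duality between congestion and distance \cite{R08} with the partial tree embeddings of \cite{HHZ21}. We use the same duality, but no trees. Flow sparsifiers that may contain non-terminal vertices have also been studied in the setting without lengths; see \cite{Ch12} and the recent lower bounds in \cite{CTY26}. We follow the original model of \cite{M09,LM10}, in which $H$ contains only terminals. Our lower bounds are for that model.

\section{Notation and Conventions}

\paragraph{Graphs.} Graphs are undirected and may have parallel edges. The input $G=(V,E)$ has $n$ vertices, $m\ge1$ edges, capacities $u_e>0$, lengths $\ell_e\ge0$ and a set $T$ of $k\ge2$ terminals. Weights $w_e$ are always strictly positive. For a walk $P$ we write $\ell(P)$ and $w(P)$ for its length and weight, counting edges with multiplicity. We write $\log$ for $\log_2$. Running times count arithmetic operations on reals, including exponentials and logarithms.

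\paragraph{Flows and Demands.} A flow assigns non-negative values to simple paths. The \emph{load} of an edge is the total value of the paths through it, and the \emph{congestion} is the largest ratio of load to capacity. A flow is \emph{feasible} if its congestion is at most $1$. It is \emph{$h$-length} if all its paths have length at most $h$. The \emph{demand} it routes gives each pair of vertices the total value of the paths between them. We freely use walks in place of paths, since shortcutting a walk increases neither its length, its number of edges nor any load.

\section{Preliminaries}

\subsection{Sparsifiers}

An \emph{embedding} of a graph $H$ on $T$ into $G$ is a flow in $G$ with one part for each edge $f$ of $H$. That part sends $u_H(f)$ units between the endpoints of $f$, along paths of length at most $\ell_H(f)$.

\begin{definition}[Length-Constrained Flow Sparsifier]\label{def:sparsifier}
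A graph $H$ with vertex set $T$, capacities $u_H>0$ and lengths $\ell_H$ is an \emph{$(h,\sigma,q)$-sparsifier} of $G$ if:
\begin{enumerate}
\item every demand between terminals that is routed by a feasible $h$-length flow in $G$ is routed by a feasible $\sigma h$-length flow in $H$; and
\item $H$ has an embedding into $G$ with congestion at most $q$.
\end{enumerate}
\end{definition}

By the second condition, a feasible flow in $H$ yields a flow in $G$ for the same demand, with congestion at most $q$ and with paths that are no longer.

\subsection{Balls and Visibility}

From here through Section~\ref{sec:routing}, fix $h$, $s$ and weights $w$. Put
\[
Q=k^{1/s},\qquad \eta=h/s,\qquad \R=\{0,\eta,2\eta,\dots,(2s+2)h\}.
\]
Then $|\R|=2s^2+2s+1\le5s^2$.

\begin{definition}[Ball]
For $x\in V$ and $r,W\ge0$, the ball $B(x,r,W)$ is the set of terminals that can be reached from $x$ by a walk with both length at most $r$ and weight at most $W$.
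\end{definition}

Balls grow with $r$ and with $W$. If $x$ and $y$ are joined by a walk of length at most $\lambda$ and weight at most $a$, then concatenating walks gives
\begin{equation}\label{eq:move}
B(x,r,W)\subseteq B(y,\,r+\lambda,\,W+a).
\end{equation}

\begin{definition}[Visibility]
A nonempty set $A\subseteq T$ is \emph{$(r,W)$-visible} from $x$ if there are $r_0\in\R$ with $r_0\le r$, and $W_0\le W$, such that
\[
A\subseteq B(x,r_0,W_0)\qquad\text{and}\qquad|B(x,r_0,W_0)|\le Q|A|.
\]
\end{definition}

\section{The Link Graph and Its Price}\label{sec:links}

In this section we say what each edge buys and bound the total price. We then show how a subpath can move flow from one visible set to another.

For $x\in V$, $t\in T$ and $r\in\R$, let $\omega_r(x,t)$ be the least weight of an $x$--$t$ walk of length at most $r$. When such a walk exists, put
\[
\rk_r(x,t)=|B(x,r,\omega_r(x,t))|.
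\]
If the terminals are sorted by $\omega_r(x,\cdot)$, the $i$th one has rank at least $i$. Hence
\begin{equation}\label{eq:harmonic}
\sum_{t}\frac1{\rk_r(x,t)}\le1+\ln k,
\end{equation}
where the sum is over the terminals whose rank is defined.

\begin{definition}[Link Graph]
The graph $H_w$ has vertex set $T$. Consider an edge $e$ of $G$, one of its two orientations $(x,y)$, radii $r,r'\in\R$, and terminals $t,t'$ for which $\rk_r(x,t)$ and $\rk_{r'}(y,t')$ are defined. For each such choice $H_w$ has an edge $f=tt'$, called a \emph{link owned by $(x,y)$}. It is embedded along the walk $t\to x\to y\to t'$ through $e$ that has weight
\[
w(f)=\omega_r(x,t)+w_e+\omega_{r'}(y,t')
\]
and length at most $\ell_H(f):=r+\ell_e+r'$. Its capacity is
\[
u_H(f)=\frac{66sQ^2\cdot u_ew_e}{w(f)\cdot\rk_r(x,t)\cdot\rk_{r'}(y,t')}.
\]
\end{definition}

Links with $t=t'$ are loops. They simplify the notation and can be deleted at the end. Let $\load_w(e)$ be the load that this embedding of $H_w$ puts on $e$.

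\begin{lemma}[Price of the Link Graph]\label{lem:price}
With $\kappa=3300\,s^5Q^2(1+\ln k)^2$, we have
\[
\sum_ew_e\load_w(e)\le\kappa\sum_eu_ew_e.
\]
\end{lemma}
\begin{proof}
The left side is at most $\sum_fu_H(f)w(f)$. Fix $e$, an orientation and $r,r'$. By \eqref{eq:harmonic}, the corresponding links contribute at most $66sQ^2(1+\ln k)^2u_ew_e$. Each $e$ has at most $2\cdot(5s^2)^2$ such choices.
\end{proof}

For an oriented edge $(x,y)$ we call $x$ its \emph{tail} and $y$ its \emph{head}.

\begin{lemma}[One Hop]\label{lem:hop}
Let $S$ be a directed simple path in $G$ with at least one edge and with $\ell(S)\le h$. Put $W=16s\cdot w(S)$. Suppose $A$ is $(r,W)$-visible from the tail of every edge of $S$, and $A'$ is $(r',W)$-visible from the head of every edge of $S$. Then one can send $1/(|A||A'|)$ units from each $t\in A$ to each $t'\in A'$ along single links so that:
\begin{enumerate}
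\item every link used is owned by an oriented edge of $S$ and has length at most $r+h+r'$; and
\item a link $f$ owned by an orientation of $e$ carries at most $u_H(f)/(2u_e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each edge $e=(x,y)$ of $S$, let $r_x,r'_y\in\R$ be radii that witness the two visibility assumptions. For $t\in A$, the witnessing ball at $x$ contains $B(x,r_x,\omega_{r_x}(x,t))$. So
\[
\omega_{r_x}(x,t)\le W\qquad\text{and}\qquad\rk_{r_x}(x,t)\le Q|A|.
\]
The same holds for $t'\in A'$ at $y$. On the link $f$ indexed by $(x,y),r_x,r'_y,t,t'$, send
\[
\frac{w_e}{w(S)\,|A||A'|}
\]
units. Summing over $e\in S$ gives the required amount for the pair $(t,t')$, and the first claim is clear. Since $w(f)\le2W+w(S)\le33s\cdot w(S)$,
\[
u_H(f)\ \ge\ \frac{66sQ^2\,u_ew_e}{33s\,w(S)\cdot Q^2|A||A'|}\ =\ 2u_e\cdot\frac{w_e}{w(S)\,|A||A'|},
\]
which is the second claim.
\end{proof}

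We call this operation a \emph{hop from $A$ to $A'$ paid by $S$}. It turns one unit of flow spread uniformly over $A$ into one unit spread uniformly over $A'$. Hops can therefore be concatenated.

\section{Routing a Path in Few Hops}\label{sec:routing}

We now show that the links owned by the edges of a path suffice to simulate that path.

\begin{theorem}\label{thm:routing}
Let $P$ be a simple path of length at most $h$ between two distinct terminals. Then $H_w$ has a unit flow between these terminals such that:
\begin{enumerate}
\item its walks have at most $6s$ links and length at most $62sh$; and
\item it uses only links owned by edges of $P$, and a link $f$ owned by an orientation of $e$ carries at most $u_H(f)/u_e$.
\end{enumerate}
Consequently, every terminal demand routed by a feasible $h$-length flow in $G$ is routed in $H_w$ by a feasible flow along such walks.
\end{theorem}

We will move the flow from each end of $P$ to one common set $J^*$. The two halves are symmetric, so we describe only the first.

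\subsection{Cutting the Path into Blocks}

Write $P=(v_0,v_1,\dots)$ and orient it away from $v_0$. For a vertex $v$ of $P$, let $a(v)$ and $\lambda(v)$ be the weight and length of the subpath from $v_0$ to $v$.

Set $z_0=v_0$ and $z_1=v_1$. For $i\ge1$, as long as $a(z_i)<w(P)/4$, let $z_{i+1}$ be the first vertex of $P$ with $a(z_{i+1})\ge2a(z_i)$. Let $z_L$ be the last vertex so defined. For $1\le i\le L$, the \emph{block} $S_i$ is the subpath from $z_{i-1}$ to $z_i$. Since $a(z_i)\ge2a(z_{i-1})$ and $a(z_L)\ge w(P)/4$,
\begin{equation}\label{eq:blocks}
a(z_{i-1})\le w(S_i),\qquad a(z_i)\le2w(S_i),\qquad w(P)\le8w(S_L).
\end{equation}

\subsection{Junctions Between Consecutive Blocks}

\begin{lemma}[Common Visible Set]\label{lem:common}
Let $z\in V$, $a\ge0$ and $0\le\delta\le h$, and suppose $B(z,h,a)\ne\emptyset$. Then there is a set $J$ that is $(2h+2s\delta,\,2sa)$-visible from every vertex joined to $z$ by a walk of length at most $\delta$ and weight at most $a$.
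\end{lemma}
\begin{proof}
For $0\le j\le s$ put
\[
r_j=h+j(2\delta+\eta)\qquad\text{and}\qquad C_j=B\big(z,\,r_j,\,(2j+1)a\big).
\]
We have $|C_0|\ge1$ and $|C_s|\le k=Q^s$. So some $j<s$ has $|C_{j+1}|\le Q|C_j|$. Take $J=C_j$.

Let $r$ be $r_j+\delta$ rounded up to a multiple of $\eta$. Then $r+\delta\le r_{j+1}\le2h+2s\delta$, and in particular $r\in\R$. For a vertex $x$ as in the statement, two uses of \eqref{eq:move} give
\[
C_j\subseteq B\big(x,\,r,\,(2j+2)a\big)\subseteq C_{j+1}.
\]
Since $2j+2\le2s$, the middle ball witnesses visibility.
\end{proof}

We define \emph{junctions} $J_0,\dots,J_L\subseteq T$ and numbers $\delta_0,\dots,\delta_L$ as follows.
\begin{itemize}
\item Let $J_0=\{v_0\}$ and $\delta_0=0$.
\item For $0<i<L$, let $\delta_i=\ell(S_i)+\ell(S_{i+1})$. Let $J_i$ be given by Lemma~\ref{lem:common} with $z=z_i$, $a=a(z_i)$ and $\delta=\delta_i$.
\item Let $\delta_L=h$. Let $J_L=J^*$ be given by Lemma~\ref{lem:common} with $z=v_0$, $a=w(P)$ and $\delta=h$.
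\end{itemize}
In each use of the lemma, $B(z,h,a)$ contains $v_0$. All we will use about $J^*$ is that it is $(2h+2sh,\,2s\,w(P))$-visible from every vertex of $P$. The same set therefore serves both halves.

\begin{lemma}\label{lem:junction}
For $1\le i\le L$:
\begin{enumerate}
\item $J_{i-1}$ is $(2h+2s\delta_{i-1},\,16s\,w(S_i))$-visible from the tail of every edge of $S_i$;
\item $J_i$ is $(2h+2s\delta_i,\,16s\,w(S_i))$-visible from the head of every edge of $S_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with the first claim. If $i=1$, the only tail is $v_0$, and $B(v_0,0,0)=\{v_0\}$ because weights are positive. If $i>1$, every tail $x$ comes before $z_i$, so $a(x)<2a(z_{i-1})$. The subpath from $z_{i-1}$ to $x$ thus has weight at most $a(z_{i-1})$ and length at most $\delta_{i-1}$. Lemma~\ref{lem:common} applies to $x$, and $2s\,a(z_{i-1})\le2s\,w(S_i)$ by \eqref{eq:blocks}.

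For the second claim, first let $i<L$. The subpath from any head to $z_i$ has weight at most $a(z_i)$ and length at most $\delta_i$. So Lemma~\ref{lem:common} applies, and $2s\,a(z_i)\le4s\,w(S_i)$. For $i=L$, use $2s\,w(P)\le16s\,w(S_L)$.
\end{proof}

Thus $S_i$ can pay for a hop from $J_{i-1}$ to $J_i$. This alone would take $L$ hops, which may be far too many.

\subsection{Skipping Many Blocks at Once}

For $0\le i\le L$ and $0\le j\le s$, define
\[
D(i,j)=B\big(z_i,\ 2\lambda(z_i)+j\eta,\ 2a(z_i)\big).
\]
Each of these sets contains $v_0$. They grow with $j$, and by \eqref{eq:move} they also grow with $i$. The index $j$ absorbs the error of rounding radii to $\R$. We will incur that error once per phase and not once per block.

\begin{lemma}[Skipping]\label{lem:skip}
Let $i<i'$ and $j<s$, and suppose $|D(i',j+1)|\le Q|D(i,j)|$. Then for every $b$ with $i<b\le i'$, the set $D(i,j)$ is $(3h,\,3w(S_b))$-visible from every vertex of $S_b$.
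\end{lemma}
\begin{proof}
Let $r$ be $2\lambda(z_{b-1})+\ell(S_b)+j\eta$ rounded up to a multiple of $\eta$, and let $W=2a(z_{b-1})+w(S_b)$. Then
\[
r+\ell(S_b)\le2\lambda(z_b)+(j+1)\eta\le3h\qquad\text{and}\qquad W+w(S_b)=2a(z_b).
\]
So $r\in\R$, and $W\le3w(S_b)$ by \eqref{eq:blocks}. For $x$ on $S_b$, two uses of \eqref{eq:move} give
\[
D(i,j)\subseteq D(b-1,j)\subseteq B(x,r,W)\subseteq D(b,j+1)\subseteq D(i',j+1).
\]
Hence $|B(x,r,W)|\le Q|D(i,j)|$.
\end{proof}

\begin{lemma}[One Half of the Route]\label{lem:half}
There is a sequence of at most $3s$ hops from $\{v_0\}$ to $J^*$ in which every hop is paid by a block and every block pays at most twice. The resulting walks have length at most $31sh$.
\end{lemma}
\begin{proof}
We proceed in phases $j=0,1,\dots$ and stop as soon as the flow reaches $J_L$. Each phase begins with the flow spread over some $J_i$ with $i<L$, and phase $0$ has $i=0$. We maintain the invariant
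\[
|D(i,j)|\ge Q^j,\quad\text{with strict inequality if }j\ge1.
\]
It holds at the start because $v_0\in D(0,0)$. Since $|D(i,j)|\le Q^s$, it implies $j<s$.

In phase $j$, let $i'$ be the largest index with $i<i'\le L$ and $|D(i',j+1)|\le Q|D(i,j)|$. If there is none, let $i'=i$. Then do the following.
\begin{enumerate}
\item If $i'>i$, hop from $J_i$ to $D(i,j)$, paid by $S_{i+1}$. Then hop from $D(i,j)$ to $J_{i'}$, paid by $S_{i'}$.
\item If $i'<L$, hop from $J_{i'}$ to $J_{i'+1}$, paid by $S_{i'+1}$.
\end{enumerate}
Lemmas~\ref{lem:junction} and~\ref{lem:skip} supply the assumptions of Lemma~\ref{lem:hop} for all three hops. If another phase follows, it starts at index $i'+1$. By the choice of $i'$,
\[
|D(i'+1,j+1)|>Q|D(i,j)|\ge Q^{j+1},
\]
so the invariant persists. There are therefore at most $s$ phases and $3s$ hops. Different phases use different blocks. Within a phase, a block pays twice only if $i'=i+1$, and it never pays three times.

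It remains to bound the length. Each $D(i,j)$ is used with radius at most $3h$, and each $J_i$ with radius at most $2h+2s\delta_i$. By Lemma~\ref{lem:hop}, a hop has length at most $7h$, plus $2s\delta_i$ for each of its two ends that is a junction $J_i$. Each $J_i$ occurs as an end at most twice, and $J_L$ occurs once. The blocks are edge-disjoint, so $\sum_{i<L}\delta_i\le2h$. The total length is at most
\[
3s\cdot7h+2s\,(2\cdot2h+h)=31sh.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:routing}}

\begin{proof}
Apply Lemma~\ref{lem:half} to $P$ and to its reversal, with the same set $J^*$. Both flows end uniformly on $J^*$. So we may follow the first and then the reverse of the second. The resulting walks have at most $6s$ links and length at most $62sh$.

The two halves use opposite orientations of the edges of $P$, and hence different links. Within one half, an oriented edge lies in at most one block, which pays at most twice. By Lemma~\ref{lem:hop}, a link $f$ owned by an orientation of $e$ carries at most $u_H(f)/u_e$.

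Now let $F$ be a feasible $h$-length flow between terminals. Replace each flow path $P$ by $F(P)$ times its unit flow. A link $f$ owned by an orientation of $e$ carries at most
\[
\sum_{P\ni e}F(P)\cdot\frac{u_H(f)}{u_e}\le u_H(f).\qedhere
\]
\end{proof}

\section{Algorithm: Sparsifiers from Link Graphs}\label{sec:algorithm}

Every link graph routes all the demands we need. Its embedding, however, has low congestion only on average with respect to $w$. We obtain low congestion on every edge by averaging link graphs for several choices of $w$. The argument is the multiplicative-weights scheme of \cite{GK07,R08}, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Rounding Lengths.} Replace each length $\ell_e$ by $\ell'_e=\lceil n\ell_e/h\rceil$, and replace $h$ by $2n$. A simple path of original length at most $h$ has new length at most $2n$. At the end we multiply all link lengths by $h/n$. Since $\ell_e\le\ell'_eh/n$, the embeddings stay valid. Routing walks then have length at most $62s\cdot2n\cdot h/n=124sh$.

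The new lengths are integers and all radii are $O(sn)$. So $\omega_r(x,t)$, and a walk attaining it, can be found by a shortest-path computation on pairs (vertex, length used). Each link graph has $O(ms^4k^2)$ links and can be built in polynomial time.

\smallskip\noindent\textbf{The Algorithm.} Let $\tau=\ln(2m)/\kappa$, with $\kappa$ as in Lemma~\ref{lem:price}. Start with $c_e=0$ for every edge $e$. Repeat the following until the recorded coefficients sum to $\tau$.
\begin{enumerate}
\item Set $w_e=\exp(c_e)/u_e$ and build $H_w$.
\item Choose the largest $\theta$ such that $\theta\load_w(e)\le u_e$ for all $e$ and the sum of the coefficients stays at most $\tau$. Record $H_w$ with coefficient $\theta$.
\item Increase each $c_e$ by $\theta\load_w(e)/u_e$.
\end{enumerate}
The output $H$ is the union of the recorded link graphs, with the capacities of each multiplied by $\theta/\tau$ and with loops deleted.

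\smallskip\noindent\textbf{Routing.} Split a given demand among the recorded graphs in the proportions $\theta/\tau$, and apply Theorem~\ref{thm:routing} in each. This gives the first condition of Definition~\ref{def:sparsifier}, using paths with at most $6s$ edges.

\smallskip\noindent\textbf{Congestion.} Let $\Phi=\sum_e\exp(c_e)=\sum_eu_ew_e$, which starts at $m$. We have $\exp(y)\le1+2y$ for $0\le y\le1$. So by Lemma~\ref{lem:price}, one iteration increases $\Phi$ by at most
\[
2\theta\sum_ew_e\load_w(e)\le2\theta\kappa\,\Phi.
\]
Hence $\Phi\le m\exp(2\kappa\tau)\le(2m)^3$ throughout, and so $c_e\le3\ln(2m)$. The embedding of $H$ has congestion
\[
\max_e c_e/\tau\le3\kappa=O\!\left(k^{2/s}s^5\log^2k\right).
\]

\smallskip\noindent\textbf{Running Time.} Every iteration but the last increases some $c_e$ by $1$. There are thus at most $3m\ln(2m)+1$ iterations.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

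\subsection{The Length Slack Is Optimal}

In our hard instance, every edge of a sparsifier has length at least $1$. A bound on length therefore becomes a bound on the number of steps.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d=\log k$. Let $G$ be the complete binary tree of depth $d$ with unit capacities, and let the terminals be its leaves. Edges at leaves have length $1/2$ and all other edges have length $0$. Any two terminals are at distance $1$. Let $H$ be a $(1,\sigma,q)$-sparsifier. Its non-loop edges have length at least $1$. So between any two terminals it has a feasible unit flow along paths with at most $\sigma$ edges. In particular $\sigma\ge1$.

For a leaf $t$, let $T_i(t)$ be the set of leaves below its ancestor at height $i$. Put $g=\lceil d/\sigma\rceil$. For $0\le i\le d-g$, let $\gamma_i(t)$ be the total capacity of the edges of $H$ that have one end in $T_i(t)$ and the other outside $T_{i+g-1}(t)$.

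Consider a path in $H$ with at most $\sigma$ edges from $t$ to a leaf outside $T_{d-1}(t)$. Along it, the least $i$ for which the current vertex lies in $T_i(t)$ goes from $0$ to $d$. Some edge raises this number by at least $g$, and that edge is counted by some $\gamma_i(t)$. Since a feasible unit flow runs along such paths,
\[
\sum_{i=0}^{d-g}\gamma_i(t)\ge1\qquad\text{for every leaf }t.
\]

On the other hand, a subtree of height $i+g-1<d$ is attached to the rest of $G$ by a single unit-capacity edge. The edges of $H$ that leave it therefore have total capacity at most $q$. This capacity is divided among $2^{g-1}$ subtrees of height $i$. So the average of $\gamma_i(t)$ over all leaves is at most $q\,2^{1-g}$.

There are at most $d$ values of $i$, so $1\le dq\,2^{1-g}$. This gives $d/\sigma\le g\le\log(2qd)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
For the upper bound, take $s=\lceil32\log k/\log q\rceil$ in Theorem~\ref{thm:main}. Then $k^{2/s}\le q^{1/16}$ and $s^5\log^2k=O(\log^7k)=O(q^{7/8})$. The congestion slack is $O(q^{15/16})$, which is at most $q$ for large $k$.

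For the lower bound, use the tree above with depth $d=\lfloor\log k\rfloor$, and add isolated terminals to reach $k$. No edge of a sparsifier can join an isolated terminal to another one, so the proof is unchanged. It gives $\sigma\ge d/\log(2qd)\ge d/(2\log q)$.
\end{proof}

\subsection{Many Length Bounds Require More Congestion}

\begin{proof}[Proof of Theorem~\ref{thm:scales}]
Put $N=3^L$ and $M=4\sigma$. Take a path $x_0,\dots,x_N$ whose edges have capacity $1$ and length $0$, and call it the \emph{spine}. The \emph{level} of $x_i$ is the least $j\ge0$ such that $3^{L-j}$ divides $i$. The terminals are two new vertices $t_0$ and $t_1$. Join each $x_i$ to $t_{i\bmod2}$ by an edge of capacity $2$ and length $M^j/2$, where $j$ is the level of $x_i$.

Fix $0\le j\le L$. The vertices of level at most $j$ cut the spine into $3^j$ segments. Each segment has an odd number of edges, so its ends are attached to different terminals. Sending one unit through each segment gives a feasible $M^j$-length flow of value $3^j$. Let $C_j$ be the total capacity of the $t_0t_1$ edges of $H$ with length at most $\sigma M^j$. We conclude that $C_j\ge3^j$.

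Now fix an embedding of $H$ with congestion at most $q$. Since $\sigma M^j<M^{j+1}/2$, an edge counted by $C_j$ is embedded along paths that enter and leave the spine at distinct vertices of level at most $j$. Each such path uses at least $N3^{-j}$ spine edges, and
\[
N3^{-j}\ge\tfrac23N\sum_{j'=j}^{L}3^{-j'}.
\]
Apply this to each edge of $H$ counted by $C_L$, using the least $j$ for which $C_j$ counts it. The total load on the spine is then at least
\[
\tfrac23N\sum_{j=0}^{L}3^{-j}C_j\ \ge\ \tfrac23N(L+1).
\]
The spine has $N$ edges of unit capacity, so $q\ge\frac23(L+1)$.
\end{proof}

\end{document}
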